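\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Uscr}{\mathscr{U}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hyperbolic billiards with no or infinitely many SRB measures]{Hyperbolic billiards on polytopes with no or infinitely many SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

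\begin{abstract}
We consider billiards on convex polytopes in $\Rr^d$ whose reflection law contracts the angle with the normal. For $d=2$ and increasing laws, uniform hyperbolicity is known to imply that there are finitely many ergodic SRB measures and that their basins have full Lebesgue measure. We prove that each part of this statement fails in every dimension $d\geq 3$. There is an open set of polytopes in general position, each carrying three uniformly hyperbolic billiards with increasing contracting laws. The first law is a polynomial, and its billiard has no invariant probability measure. The second is of class $C^r$, with $r$ arbitrarily large, and almost every orbit has divergent time averages. The third is of class $C^\infty$, and its billiard has infinitely many ergodic SRB measures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A point particle moves along straight lines inside a convex polytope $P\subset\Rr^d$. Each time it reaches a face, at an angle $\theta$ with the normal, it leaves in the plane of incidence at an angle $f(\theta)$. The function $f$ is the \textit{reflection law}, and the map $\Phi_{f,P}$ sending one collision to the next is the \textit{billiard map}. For the specular law $f(\theta)=\theta$ this map preserves a volume and has zero Lyapunov exponents. The law is \textit{contracting} if $f(0)=0$ and $\sup|f'|<1$. Such laws, introduced in \cite{AMS,MPS}, make flat tables chaotic: a parallel beam of trajectories gets wider at every oblique collision, while differences of velocity are damped.

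The statistical behaviour of planar contracting billiards is well understood. After the first results of \cite{MDDGP}, Del Magno, Lopes Dias, Duarte and Gaiv\~ao proved the following \cite[Theorem~1.1]{MDDG}. Suppose that a polygon has no parallel sides facing each other, which is equivalent to uniform hyperbolicity. Then for \textit{every} $C^2$ contracting law with $f'>0$ the billiard map has a finite, non-zero number of ergodic SRB measures, and their basins cover Lebesgue almost every point. In higher dimension the first step was taken by Duarte, Gaiv\~ao and Soufi \cite{DGS}. They showed that a contracting billiard on a polytope in general position is uniformly hyperbolic if its \textit{escaping time} is bounded, that is, if the normals met along all orbit segments of some fixed length span $\Rr^d$. Their theorem raises the question of whether these hyperbolic billiards have the same statistical description as the planar ones.

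In this paper we show that they need not. Fix $d\geq 3$ and an integer $r\geq 2$. We construct a non-empty open set $\Uscr$ of $d$-dimensional polytopes in general position for which the three theorems below hold. In each of them the law satisfies $0<f'<1$, the escaping time is bounded on the whole phase space, and the billiard map is injective and uniformly hyperbolic.

\begin{theorem}\label{intro:1}
Every $P\in\Uscr$ admits a polynomial contracting law for which all orbits converge exponentially fast to a finite set of singular collisions. The billiard map has no SRB measure, and in fact no invariant probability measure and no periodic orbit.
\end{theorem}

One might hope to recover a statistical description by allowing measures that live on the singularities. The second theorem rules this out.

\begin{theorem}\label{intro:2}
Every $P\in\Uscr$ admits a $C^r$ contracting law for which the time averages of a continuous observable diverge along Lebesgue almost every orbit. There is no physical measure, even on the closure of the phase space.
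\end{theorem}

\begin{theorem}\label{intro:3}
Every $P\in\Uscr$ admits a $C^\infty$ contracting law for which the billiard map has infinitely many ergodic SRB measures.
\end{theorem}

Local versions of the three theorems hold for polytopes arbitrarily close to any given convex body (Corollary~\ref{cor:dense}). The laws are tailored to the polytope, and we make no claim about generic laws or about the linear law $f(\theta)=\lambda\theta$.

A hyperbolic map with singularities has SRB measures when its expansion prevails over the cutting of unstable manifolds \cite{Pesin,Sataev,Chernov}. In polygons this is so because the number of pieces meeting at a point grows linearly with time \cite{MDDG}. For multidimensional dispersing billiards that number can grow exponentially, as B\'alint and T\'oth showed \cite{BT}; see \cite[Section~1.2]{NT} for a recent account. Those billiards, however, always preserve the Liouville measure. To our knowledge, ours are the first uniformly hyperbolic billiards in which the cutting destroys the SRB measures.

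The closest precedents are the piecewise expanding maps with no or infinitely many absolutely continuous invariant measures found by Tsujii \cite{Tsujii00} and Buzzi \cite{Buzzi}. We borrow their basic mechanism: a small region is expanded and cut, and the pieces are stacked inside a still smaller region. A similar stacking appears in \cite{KR}. The maps in \cite{Tsujii00,Buzzi} are non-invertible, and their branches and discontinuities can be drawn at will. For piecewise affine expanding maps the phenomenon is impossible \cite{Tsujii01}. Our maps are injective and piecewise affine along unstable manifolds, and once the table is fixed the only freedom left is one increasing function of one variable.

The strategy is as follows. The polytope resembles a lens. Near its two poles we place finitely many almost horizontal faces, which guide the particle around a closed loop. At $d$ places the loop meets a face of codimension two and splits into two branches, which later merge at another such face. The other faces send every orbit to the loop (Proposition~\ref{prop:global}). Each face of the loop is met at its own angle of incidence, so $f$ can be adjusted independently at each of them. We use these adjustments as controls, to steer a one-parameter family of trajectories through prescribed positions and velocities (Proposition~\ref{prop:program}). The parameter $t$ of the family lies in the weakest stable direction. It is multiplied by a constant $c<1$ at every lap and serves as a clock.

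Each of the first $d-1$ forks cuts a parallel beam in two and moves both halves towards the cut, by an amount $\rho(t)$ that we may choose. Injectivity seems to forbid this, since the halves must reach the merging point on opposite sides. We keep them apart by a displacement in a strongly contracted stable direction, which disappears one collision later. Such a direction is available, besides the clock, only when $d\geq3$. As a result the beam stays in a region of size $\rho(t)$. Theorem~\ref{intro:1} follows by taking $\rho$ linear. The last fork is a switch operated by the clock. Making it oscillate slowly gives Theorem~\ref{intro:2}, and using it to reset the clock gives Theorem~\ref{intro:3}.

Section~\ref{sec:statements} contains the definitions and the precise statements. We construct the polytopes in section~\ref{sec:polytopes} and describe the global behaviour of their orbits in section~\ref{sec:escape}. The reflection laws are built in section~\ref{sec:programs} and the theorems are proved in section~\ref{sec:proof}. Section~\ref{sec:examples} gives examples near an arbitrary convex body.

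\section{Definitions and Statements}
\label{sec:statements}

Throughout, $d\geq3$ and $m=d-1$. A \textit{polytope} is a compact convex polyhedron in $\Rr^d$ with non-empty interior. Its \textit{faces} have dimension $d-1$ and its \textit{ridges} have dimension $d-2$. Following \cite{DGS}, a polytope is in \textit{general position} if the normals of any $d$ faces are linearly independent and each vertex lies on exactly $d$ faces. Polytopes with a given number of faces are parametrized by the hyperplanes of these faces. Those in general position form an open and dense subset \cite[Proposition~3.2]{DGS}.

\subsection{Contracting billiard map}
For $2\leq r\leq\infty$, let $\Fscr^r$ be the set of odd $C^r$ functions on $[-\frac\pi2,\frac\pi2]$ with $0<f'<1$. Suppose that a ray meets a hyperplane with unit normal $\nn$, and write its velocity as $v=-\cos\theta\,\nn+\sin\theta\,\mathbf t$, where $0\leq\theta<\frac\pi2$ and $\mathbf t\perp\nn$ is a unit vector. The law $f$ reflects it with velocity
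$$
v'=\cos f(\theta)\,\nn+\sin f(\theta)\,\mathbf t .
$$
The derivative of $v\mapsto v'$ has singular values $f'(\theta)$ and $\sin f(\theta)/\sin\theta$. All our laws satisfy
\begin{equation}\label{eq:half}
f(\theta)\leq\theta/2\qquad(\theta\geq0).
\end{equation}
Hence $v\mapsto v'$ contracts spherical distances by the factor $\max\{\sup f',2^{-1/2}\}$, and it is a contracting law in the sense of \cite{DGS}.

The phase space $M\subset\partial P\times\Ss^{d-1}$ consists of the inward unit vectors based at interior points of faces. The billiard map $\Phi=\Phi_{f,P}$ is defined at those vectors whose ray does not end on a ridge. It is injective because $f$ is. The set $M^+$ of points with an infinite forward orbit has full Lebesgue measure.

\subsection{Hyperbolicity}
A \textit{beam} is the set of points of $M$ with a given face and a given velocity $v$. Each iterate of $\Phi$ divides a beam into finitely many convex pieces, one for each sequence of faces, and maps every piece affinely into a beam. We identify a vector tangent to a beam with its orthogonal projection $J$ on $v^\perp$.

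\begin{defn}
The map $\Phi$ is \textit{uniformly hyperbolic} if there are $C>0$ and $\Lambda>1$ such that $|D\Phi^jJ|\geq C\Lambda^j|J|$ along every orbit segment, for all $J$ tangent to a beam. It has \textit{bounded escaping time} if there is $T$ such that the normals at any $T$ consecutive collisions span $\Rr^d$.
\end{defn}

Since velocities are contracted, the tangent spaces to the beams have an invariant stable complement \cite[Proposition~2.9]{DGS}. We ask for expansion along all orbit segments, and not only on the maximal invariant set. The next lemma is a version of the expansion theorem of \cite{DGS}. Under \eqref{eq:half} it has a short proof.

\begin{lemma}\label{lem:expansion}
Assume \eqref{eq:half}. Reflect a family of parallel lines successively in hyperplanes with unit normals $\nn_1,\ldots,\nn_T$, and let $J_0,\ldots,J_T$ be the successive orthogonal displacements between two of the lines. Then $|J_j|$ is non-decreasing and
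$$
|J_T|^2\geq|J_0|^2+\frac1{25\,T}\max_j\ip{J_0}{\nn_j}^2 .
$$
In particular, bounded escaping time implies uniform hyperbolicity.
\end{lemma}

\begin{proof}
One reflection $J\mapsto J'$ preserves the component orthogonal to $\nn$ and $\mathbf t$. It sends the other component $a(\sin\theta\,\nn+\cos\theta\,\mathbf t)$ to $a'(-\sin f(\theta)\,\nn+\cos f(\theta)\,\mathbf t)$, where $a'=a\cos f(\theta)/\cos\theta$. Thus
$$
E:=|J'|^2-|J|^2\geq a^2(\sin^2\theta-\sin^2f(\theta))\geq\tfrac12a^2\sin^2\theta=\tfrac12\ip J\nn^2 ,
$$
and $|J'-J|\leq\frac32\theta|a|+|a'|-|a|\leq5\sqrt E$. Adding over the reflections we get $|\ip{J_0}{\nn_j}|\leq5\sum_l\sqrt{E_l}\leq5(T\sum_lE_l)^{1/2}$.
\end{proof}

\begin{defn}
A \textit{local unstable manifold} of a point is a neighbourhood of it in its beam on which all backward iterates of $\Phi$ are defined and affine, and whose backward images shrink exponentially. An invariant Borel probability measure is an \textit{SRB measure} if almost every point has a local unstable manifold and the conditional measures on beams are absolutely continuous.
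\end{defn}

\subsection{Main results}
Fix an integer $r\geq2$. In the following precise forms of Theorems~\ref{intro:1}--\ref{intro:3}, $\Uscr=\Uscr(d,r)$ is the non-empty open set of polytopes in general position defined in section~\ref{sec:polytopes}. Each theorem also asserts that \textit{$\Phi_{f,P}$ has bounded escaping time and is uniformly hyperbolic}.

\begin{theorem}\label{th:none}
For every $P\in\Uscr$ there are a polynomial $f\in\Fscr^\infty$ and a finite set $\Gamma\subset(\partial P\times\Ss^{d-1})\setminus M^+$ such that the orbit of every point of $M^+$ converges exponentially fast to $\Gamma$. Consequently $\Phi_{f,P}$ has no invariant Borel probability measure.
\end{theorem}

\begin{theorem}\label{th:historic}
For every $P\in\Uscr$ there are $f\in\Fscr^r$ and a continuous function on $\partial P$ whose Birkhoff averages under $\Phi_{f,P}$ diverge at Lebesgue almost every point of $M$.
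\end{theorem}

\begin{theorem}\label{th:infinite}
For every $P\in\Uscr$ there is $f\in\Fscr^\infty$ such that $\Phi_{f,P}$ has infinitely many ergodic SRB measures.
\end{theorem}

\section{The Polytopes}
\label{sec:polytopes}

We first fix a loop in $\Rr^m$, depending only on $d$ and $r$. The other parameters are chosen afterwards, in the order
\begin{equation}\label{eq:order}
K,\ C_0,\ C_1,\ R;\qquad\vartheta;\qquad\delta;\qquad\sigma,\ \eta;\qquad\eps .
\end{equation}
The first four depend only on the loop. Each of the others is positive and sufficiently small in terms of the preceding groups. The constants in $O(\delta)$ and $O(\sigma)$ depend only on the loop. Those in $O(\eps^a)$ may depend on everything chosen before $\eps$.

\subsection{Paraxial coordinates}
Write the points of $\Rr^d$ as $(\eps x,z)$, with $x\in\Rr^m$ and $z\in\Rr$, and say that such a point lies \textit{over} $x$. An affine function $A$ on $\Rr^m$ defines two half-spaces
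$$
\pm z\leq\tfrac12-\eps^2A(x).
$$
We call their boundaries the \textit{mirror} $A$ on the upper and on the lower \textit{wall}. With $\nu=-\nabla A$, the inward normal is proportional to $(\eps\nu,\mp1)$. An oriented line leaving the upper or lower wall has coordinates $(x,p)$ if it passes through $(\eps x,\pm\frac12)$ with direction $(\eps p,\mp1)$. A law $f$ is described by
$$
g(\theta)=f(\eps\theta)/\eps .
$$

\begin{lemma}\label{lem:paraxial}
The line $(x,p)$ meets a mirror $A$ on the opposite wall over $x+p+O(\eps^2)$. Its angle of incidence is $\eps\theta$, where $\theta=|q|+O(\eps^2)$ and $q=p+\nu$. If it is reflected at an angle $\eps\varphi$, then the new line is
\begin{equation}\label{eq:paraxial}
x'=x+p+O(\eps^2),\qquad p'=\nu+\varphi\,\frac q{|q|}+O(\eps^2).
\end{equation}
These estimates hold with all derivatives in $(x,p,\varphi)$, uniformly while $x$, $p$, $\varphi$, $1/|q|$ and the coefficients of $A$ are bounded.
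\end{lemma}

\begin{proof}
Take the mirror on the upper wall. The point $(\eps(x+sp),s-\frac12)$ lies on it when $s=1-\eps^2A(x+sp)$, so $s=1+O(\eps^2)$. The component of the unit velocity tangent to the mirror is $\eps(q+O(\eps^2),O(\eps))$. This gives $\theta$ and $\mathbf t=(q/|q|+O(\eps^2),O(\eps))$. Now substitute in $v'=\cos(\eps\varphi)\nn+\sin(\eps\varphi)\mathbf t$. All error terms are smooth functions of the variables and of $\eps$.
\end{proof}

\subsection{The loop}
Let $b=2m+1$ and $n=(2d+1)b+5$, which is even. Fix $\gamma<1$ with $\gamma^{n(r+1)}>9/10$ and $\gamma>0$, and put $\gamma'=(1+\gamma)/2$. The \textit{loop} is a family of points $x_k\in\Rr^m$, $k\in\Zz/n\Zz$, called \textit{stations}. Odd stations belong to the upper wall and even ones to the lower wall. We write
$$
p_k=x_{k+1}-x_k,\qquad x_{k+1}-x_{k-1}=\psi_ke_k\quad(\psi_k>0,\ |e_k|=1).
$$
Let $\ii_1,\ldots,\ii_m$ be the canonical basis of $\Rr^m$.

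We start with stations $x_2<x_3<\cdots<x_n<x_1$ on the axis $\Rr\ii_1$, with steps $2>p_2>\cdots>p_n>1$. The particle will advance by decreasing steps and then jump back from $x_1$ to $x_2$. We have
\begin{equation}\label{eq:psi}
\ip{p_k}{\ii_1}>1\quad(k\neq1),\qquad\psi_1>\psi_2>\cdots>\psi_n>2 .
\end{equation}
The numbers $-p_2<\cdots<-p_n<0<-p_1$ increase along the axis. So they are the slopes at $x_2,\ldots,x_n,x_1$ of a strictly convex function, whose values $V_k$ at $x_k$ can be chosen with $V_1<V_n<\cdots<V_2$. Define
$$
A_k(x)=V_k-\ip{p_k}{x-x_k},\qquad S(x)=A_1(x)+\tfrac12|x-x_1|^2 .
$$
Note that $S(x)=V_1+\frac12|x-x_2|^2-\frac12|x_1-x_2|^2$. Therefore
\begin{equation}\label{eq:convex}
A_l(x_k)<V_k\quad(l\neq k),\qquad S(x_k)<V_k\quad(k\neq1).
\end{equation}

Next we introduce the maps that will describe small deviations from the loop. Set $\delta_k=\delta$ for $1\leq k\leq n-5$, and $\delta_k=0$ for $n-4\leq k\leq n$. Let $D_k$ be the linear map of $\Rr^m$ equal to $\gamma$ on $\Rr e_k$ and to $\delta_k$ on $e_k^\perp$. Define, on $\Rr^m\times\Rr^m$,
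$$
L_k(J,w)=(J+w,D_kw),\qquad L=L_n\cdots L_1 .
$$
For nearly collinear stations and small $\delta\geq0$, the product $D_n\cdots D_1$ has rank one. Its eigenvector $e_n$ has an eigenvalue $c\leq\gamma^n$ close to $\gamma^n$. Hence
\begin{equation}\label{eq:splitting}
\Rr^{2m}=(\Rr^m\times\{0\})\oplus\Rr\bar X_0\oplus\ker L,
\end{equation}
where $\bar X_0=(\bar J_0,-e_n)$ and $L\bar X_0=c\bar X_0$. Every $L_k$ is the identity on the first summand. We put $\bar X_k=(\bar J_k,\bar w_k)=L_k\cdots L_1\bar X_0$ for $k\geq1$. These objects are continuous in $\delta$, including at $\delta=0$.

\begin{lemma}\label{lem:loop}
The stations can be moved slightly so that \eqref{eq:psi} and \eqref{eq:convex} persist and, for all small $\delta\geq0$:
\begin{enumerate}
\item $c^{r+1}>9/10$, and the lines spanned by $e_k$, $\bar J_k$ and $\bar w_k$ make angles less than $1/10$ with $\Rr\ii_1$;
\item any $m$ consecutive vectors $e_k$ are linearly independent;
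\item no two of the vectors $\bar J_3,\ldots,\bar J_n$ are parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
All the conditions are open, so we may take $\delta=0$. Item (1) holds for the collinear loop, where $\bar w_k=-\gamma^k\ii_1$ and $\bar J_k=\gamma^k\ii_1/(1-\gamma)$. Items (2) and (3) ask that finitely many real analytic functions of the stations do not vanish. It is enough to see that none of them vanishes identically. For (2) this is clear, because $m$ consecutive differences $x_{k+1}-x_{k-1}$ can be varied independently.

For (3), move only $x_1$, by $\kappa\ii_2$. To first order in $\kappa$ we have $\bar w_j=-\gamma^j(\ii_1+\kappa s_j\ii_2)$, where $s_j=1/\psi_j$ if $j\equiv0,2\pmod n$ and $s_j=0$ otherwise. For $3\leq k\leq n$ this gives
$$
\bar J_k=-\sum_{j\geq k}\bar w_j=\frac{\gamma^k}{1-\gamma}\,\ii_1+\kappa s\,\ii_2+O(\kappa^2),\qquad s=\sum_{j\geq3}\gamma^js_j>0 .
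$$
No two of these vectors are parallel for small $\kappa\neq0$.
\end{proof}

The loop is now fixed. Divide the stations $1,\ldots,n-5$ into $2d+1$ consecutive \textit{blocks} of length $b$. For $i=1,\ldots,d$ the block number $2i$ is called the $i$-th \textit{fork}. Denote its first station by $k_i$ and its last one by $\hat k_i$.

We choose unit vectors $\ell_i\perp\bar J_{k_i}$ and $\hat\ell_i\perp\bar J_{\hat k_i}$, continuous in $\delta\geq0$, so that $\ell_1,\ldots,\ell_m$ is a basis. To do so, use item (3) to take $\ell_1$ not orthogonal to $\bar J_{k_m}$, and then pick $\ell_2,\ldots,\ell_{m-1}$ independent of the previous ones. These $m-1$ vectors do not span $\bar J_{k_m}^\perp$, so $\ell_m$ can be chosen too. Let $\beta_1,\ldots,\beta_m$ be the dual basis, let $\beta_d=\ell_d$, and set
$$
\norm\zeta=\max_{i\leq m}|\ip{\ell_i}\zeta|\qquad(\zeta\in\Rr^m).
$$
By item (1) there are vectors $\upsilon_i\perp e_{\hat k_i+1}$, bounded independently of $\delta$, with $\ip{\hat\ell_i}{\upsilon_i}=1$. The vector $N_i=(\upsilon_i,-\upsilon_i)$ is the strongly contracted displacement mentioned in the introduction:
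\begin{equation}\label{eq:N}
L_{\hat k_i+1}N_i=(0,-\delta\upsilon_i).
\end{equation}

\subsection{Main mirrors}
For $k_i<k<\hat k_i$ we replace the station $x_k$ by two points
$$
x_k^\pm=x_k\mp\sigma4^{-k}\ell+O(\sigma^2),\qquad
\ell=\begin{cases}\ell_i&\text{if }k<\hat k_i-1,\\ \hat\ell_i&\text{if }k=\hat k_i-1.\end{cases}
$$
Put $d_k=x_k^+-x_k^-$, and $d_k=0$ at all other stations. A \textit{word} $\omega\in\{+,-\}^d$ selects one branch of every fork, and hence a closed polygon.

We attach one \textit{main mirror} $F_k$ to each station outside the forks. We attach two, $F_k^+$ and $F_k^-$, to each station $k_i\leq k\leq\hat k_i$, one for each branch. A main mirror $F$ thus comes with a vertex $x_F$ of a polygon and with incoming and outgoing edge vectors $p_F^{\rm in}$ and $p_F^{\rm out}$. Write $p_F^{\rm in}+p_F^{\rm out}=\psi_Fe_F$, with $\psi_F>0$ and $|e_F|=1$. We choose the terms $O(\sigma^2)$ generically, so that the numbers $\psi_F$ are pairwise distinct.

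For $F$ at station $k$ define
$$
g_F=\begin{cases}\delta\psi_F/(1+\delta)&\text{if }1\leq k\leq n-5,\\ 10(n+1-k)\,\eps&\text{if }n-4\leq k\leq n,\end{cases}
\qquad\theta_F=\psi_F-g_F .
$$
The mirror $F$ lies on the wall of station $k$ and is given by
$$
A_F(x)=V_k-\ip{\nu_F}{x-x_k},\qquad\nu_F=p_F^{\rm out}-g_Fe_F .
$$
Then $p_F^{\rm in}+\nu_F=\theta_Fe_F$. By \eqref{eq:paraxial}, if $g(\theta_F)=g_F$ then $F$ sends its incoming edge to its outgoing edge, up to $O(\eps^2)$. For $k\leq n-5$ we have
\begin{equation}\label{eq:nu}
g_F=\delta\theta_F,\qquad(1+\delta)\nu_F=p_F^{\rm out}-\delta p_F^{\rm in}.
\end{equation}
It follows that, at a station of a fork,
\begin{equation}\label{eq:twins}
(1+\delta)(A_{F_k^+}-A_{F_k^-})(x)=\ip{d_k-d_{k+1}+\delta(d_k-d_{k-1})}{x-x_k}.
\end{equation}
The vector on the right is a positive multiple of $\ell_i+O(\sigma)$ when $k=k_i$, and of $\hat\ell_i+O(\sigma)$ when $k=\hat k_i$. For $k_i<k<\hat k_i$ it differs from $d_k$ by less than $0.3\,|d_k|$. In this last case $A_{F_k^\pm}$ is the larger of the two functions on the ball of radius $|d_k|/10$ about $x_k^\pm$.

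\subsection{Auxiliary faces}
Fix numbers $\psi_{n-4}<\theta_-<\theta_+<\psi_{n-5}$, and then a small $K>0$. Put
$$
c'=\frac{2c+1}3,\qquad c''=\frac{c+2}3,\qquad q^*=\psi_{n-1}e_{n-1}-\frac K4e_n .
$$
Then $c<c'<c''<1$ and $\psi_n<|q^*|<\psi_{n-1}$. We add three kinds of half-spaces. At station $k$ we write $J=x-x_k$.

\smallskip\noindent\textit{A diaphragm.} At station $n-4$ we add the $2m$ mirrors
$$
A_{F_{n-4}}+K(\pm\ip J{\ii_l}-\sqrt\eps),\qquad l=1,\ldots,m.
$$

\noindent\textit{Three caps.} At station $k=n-4+l$, for $l=1,2,3$, we add the mirrors
$$
A_{F_k}+\tfrac12\left(|J-o_l|^2-\varrho_l^2-|J-y|^2\right),
$$
where $y$ runs through a finite $\eps^2$-dense subset of the ball $|y|\leq3K$. These functions are affine in $J$. The radii are $\varrho_1=K/2$, $\varrho_2=K/8$ and $\varrho_3=K/32$, and the centres are
$$
o_1=\frac K4e_n,\qquad o_2=\frac K{16}e_n,\qquad o_3=\eps\Big(c'\bar J_0+20e_{n-1}-15\frac{q^*}{|q^*|}\Big).
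$$

\noindent\textit{Two spheres.} Define $H_1$ by $S(x)-\frac12(K/30)^2=\frac12|x-x_2|^2+H_1$. Take $H_2$ with $\frac12|x_k-x_3|^2+H_2<V_k-1$ for all $k$. Consider the ball of radius $1-\eps^2H_1$ about $(\eps x_2,-\frac12)$ and the ball of radius $1-\eps^2H_2$ about $(\eps x_3,\frac12)$. Over bounded sets, the top of the first and the bottom of the second are given by
$$
z=\tfrac12-\eps^2\big(\tfrac12|x-x_2|^2+H_1\big)+O(\eps^4),\qquad
-z=\tfrac12-\eps^2\big(\tfrac12|x-x_3|^2+H_2\big)+O(\eps^4).
$$
We add the half-spaces supporting each ball at the points of a finite $\eps^3$-dense subset of its boundary. The resulting faces are called \textit{spherical}, and are not counted as mirrors.

\smallskip
Let $P_\eps$ be the intersection of all these half-spaces with those of the main mirrors. Over a given point, each wall consists of the face with the largest affine function. On bounded sets, all the mirrors of station $k$ differ from $A_k$ by $O(K)$ in the $C^1$ norm. So \eqref{eq:psi}, \eqref{eq:convex} and \eqref{eq:twins} give the following properties.

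\begin{enumerate}
\item[(P1)] The faces carried by mirrors lie over a bounded set independent of $\eps$, because the spheres dominate far away. Every mirror of a station $k\neq1$ has $\ip\nu{\ii_1}>1/2$.
\item[(P2)] The face $F_1$ covers the ball $|J|\leq K/60$ and lies over the ball $|J|\leq K/20$. For $k\neq1$, the wall of station $k$ is formed over $|J|\leq2K$ by mirrors of that station only.
\item[(P3)] For $k_i<k<\hat k_i$, the face $F_k^\pm$ covers the ball of radius $|d_k|/10$ about $x_k^\pm$.
\item[(P4)] The face $F_{n-4}$ is the part of its wall over the cube $\max_l|\ip J{\ii_l}|\leq\sqrt\eps$, up to $O(\eps^2)$.
\item[(P5)] At station $k=n-4+l$, $l=1,2,3$, the face $F_k$ covers the ball $|J|\leq K/64$. If $|J|\leq2K$ and $|J-o_l|\geq\varrho_l+K/100$, then the face over $J$ has $\nu=\nu_{F_k}-(J-o_l)+O(\eps^2)$.
\end{enumerate}

These properties survive a sufficiently small displacement of the faces of $P_\eps$. We let $\Uscr$ be the set of polytopes in general position in a neighbourhood of $P_\eps$ so small that (P1)--(P5) hold, and that all hyperplanes move by less than $\eps^4$. The functions $A$ then change by $O(\eps^2)$, which is absorbed in the errors of Lemma~\ref{lem:paraxial}. From now on $P\in\Uscr$.

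\section{Escaping Times}
\label{sec:escape}

In this section we describe all orbits, using only the rough shape of the law. Put $\Theta=\psi_1+1$.

\begin{defn}\label{def:admissible}
A law $f\in\Fscr^2$ is \textit{admissible} if, for $\theta\geq0$:
\begin{enumerate}
\item[(A1)] $g'\leq\gamma'$, \ $g(\theta)\leq\theta/2$ \ and \ $g\leq2\delta\Theta$;
\item[(A2)] $g\leq100\eps$ on $[0,\theta_-]$, and $|g(\theta)-\delta\theta|\leq100\eps$ on $[\theta_+,\Theta]$;
\item[(A3)] $|g-(10-c')\eps|\leq\eps^2$ on $[1,\psi_n-\sqrt\eps]$, and $|g-15\eps|\leq\eps^2$ on $[\psi_n+\sqrt\eps,\psi_{n-1}-\sqrt\eps]$.
\end{enumerate}
\end{defn}

The \textit{deviation} of a line $(x,p)$ leaving a main mirror $F$ is
$$
X=(J,w)=(x-x_F,\;p-p_F^{\rm out}).
$$
A ray leaving $F_n$ is \textit{centred} if $|X|\leq2m\sqrt\eps$. Its next $n$ collisions form a \textit{lap}. The lap is \textit{regular} if it visits, in order, the main mirrors of the polygon of one word $\omega$. Statements about orbits are understood to hold as long as no ridge is hit.

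\begin{lemma}\label{lem:collimator}
Let $f$ be admissible. Suppose that a ray with $|p-p_{n-5}|\leq K/10$ reaches the wall of station $n-4$ at $|J|\leq K/10$. Then it leaves $F_n$ four collisions later, and it is centred. If it hits $F_{n-4}$, it meets only main mirrors on the way. Otherwise it leaves $F_n$ with deviation
\begin{equation}\label{eq:reset}
X=c'\eps\bar X_0+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_k$ be the position at station $k$. In each collision below, $|q|$ is within $O(K)$ of $\psi_k$, so it is less than $\theta_-$. By (A2) the ray leaves with $p'=\nu+O(\eps)$.

If it hits $F_{n-4}$, then $|J_{n-4}|\leq\sqrt{m\eps}+O(\eps^2)$ by (P4). Each step changes the position by $O(\eps)$, and the claim follows from (P5).

Otherwise it hits the diaphragm, and $J_{n-3}=J_{n-4}\pm K\ii_l+O(\eps)$ for some $l$. Hence $0.8K<|J_{n-3}|<1.2K$. By (P5) the first cap sends the ray to $J_{n-2}=o_1+O(\eps)$, and then the second cap sends it to $J_{n-1}=o_2+O(\eps)$. It arrives there with $p=p_{n-2}+o_2-o_1+O(\eps)$ and meets the third cap, at a face with
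$$
\nu=p_{n-1}-20\eps e_{n-1}-(J_{n-1}-o_3)+O(\eps^2).
$$
Thus $q=q^*+O(\eps)$. By (A3) and the choice of $o_3$,
$$
J_n=o_3-20\eps e_{n-1}+15\eps\frac{q^*}{|q^*|}+O(\eps^2)=c'\eps\bar J_0+O(\eps^2).
$$
The ray reaches $F_n$ with $p=p_{n-1}-o_2+O(\eps)$, so $q=(\psi_n-K/16)e_n+O(\eps)$. Using (A3) again, it leaves with
$$
w=-10\eps e_n+(10-c')\eps e_n+O(\eps^2)=-c'\eps e_n+O(\eps^2).\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:global}
Let $f$ be admissible.
\begin{enumerate}
\item Every orbit becomes centred within a bounded number of collisions.
\item The lap of a centred ray visits the stations $1,\ldots,n$ in order and ends with a centred ray. It is regular unless, for some $i$, the mirrors hit at $k_i$ and $\hat k_i$ have opposite signs. In that case it ends with \eqref{eq:reset}.
\item $\Phi_{f,P}$ has bounded escaping time and is uniformly hyperbolic.
\end{enumerate}
\end{proposition}

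\begin{proof}
(1) By (A1), every collision leaves the ray within an angle $O(\delta)\eps$ of the normal. By (P1), a collision with a mirror of a station $k\neq1$ is followed by an advance of at least $1/4$ in the direction $\ii_1$. So within bounded time the orbit hits $F_1$ or a spherical face.

From $F_1$ it lands on the lower wall within $K/20+O(\delta)$ of $x_2$. A spherical face lies within $O(\eps^3)$ of its point of tangency, so a ray leaving it passes within $O(\delta)\eps$ of the centre of the ball. The two balls have radius close to $1$ and their centres are at distance close to $1$. Hence the vertical component of the velocity is at least $2/5$ in absolute value. Near that centre the opposite wall is within $O(\eps^2)$ of the plane $z=\mp\frac12$. The ray therefore lands over $x_2+O(\delta)$ on the lower wall, or over $x_3+O(\delta)$ on the upper wall.

In all cases, (P2) shows that the orbit then follows the stations up to $n-4$, with $p=p_k+O(\delta)$ at each step. Lemma~\ref{lem:collimator} applies.

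(2) Let $\omega_i$ be the sign of the mirror hit at $k_i$, and measure deviations from the polygon of $\omega$. By (A2) and \eqref{eq:paraxial}, a reflection at a station $k\leq n-5$ gives $p'=(1+\delta)\nu+\delta p+O(\eps)$. If it takes place on the mirror prescribed by $\omega$, then by \eqref{eq:nu}
$$
J'=J+w+O(\eps^2),\qquad w'=\delta w+O(\eps).
$$
If the other mirror is hit at $\hat k_i$, the term $\pm\delta d_{\hat k_i-1}$ is added to $w'$. Inductively, the deviation is at most $O(\delta)\sigma+O(\sqrt\eps)$. By (P2) and (P3), the prescribed mirror is hit at every station $k\leq n-5$ other than the $\hat k_i$.

If the prescribed mirrors are hit at the $\hat k_i$ as well, then $J_{n-4}=J+O(\eps)$, where $J$ is the initial position. The lap is then regular when the ray hits $F_{n-4}$. It can miss $F_{n-4}$ only if it starts outside, or within $O(\eps)$ of the boundary of, the cube in (P4), and then Lemma~\ref{lem:collimator} gives \eqref{eq:reset}. We count such a lap among the exceptional ones in (2); it does not occur when $|X|=O(\eps)$.

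If some other mirror is hit, then
$$
J_{n-4}=\sum_i\pm\,\delta(1+O(\delta))\,d_{\hat k_i-1}+O(\sqrt\eps),
$$
summed over a non-empty set of forks. The lengths $|d_{\hat k_i-1}|$ decrease with $i$ by a factor larger than $4$. So $|J_{n-4}|$ is at least a constant times $\delta\sigma$, and the ray misses $F_{n-4}$. Lemma~\ref{lem:collimator} again gives \eqref{eq:reset}. In short, \textit{every irregular lap of a centred ray ends with \eqref{eq:reset}, and when $|X|=O(\eps)$ a lap can be irregular only through opposite signs at some $k_i$ and $\hat k_i$.}

(3) Each lap meets $n\geq d$ distinct faces, and $P$ is in general position. Now use (1), (2) and Lemma~\ref{lem:expansion}.
\end{proof}

\section{Programmable Reflection Laws}
\label{sec:programs}

In this section lines are reflected in the whole hyperplanes of the main mirrors. We check afterwards that the reflections take place on the faces. We write $o(1)$ for a quantity that, for fixed $\delta$, is arbitrarily small when $\sigma$ and $\eta$, and then $\eps$, are small.

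\subsection{Steering}
Let $F$ be a main mirror at station $k$. Reflect an incoming line of deviation $X$ in $F$, with
$$
\varphi=g_F+\gamma(\theta-\theta_F)+u,
$$
and let $T_F(X,u)$ be the new deviation. The number $u$ is the \textit{control}. By Lemma~\ref{lem:paraxial}, $T_F$ is smooth on a neighbourhood of the origin independent of $\sigma$ and $\eps$, and $T_F(0,0)=O(\eps^2)$. As $\sigma,\eps\to0$ it converges with all derivatives to a map whose derivative at the origin is
\begin{equation}\label{eq:DT}
(X,u)\mapsto L_kX+u\,(0,e_k).
\end{equation}

A \textit{chain} is the sequence of main mirrors of an odd-numbered block, or of one branch of a fork. Every main mirror of a station $k\leq n-5$ belongs to exactly one chain.

\begin{lemma}\label{lem:steer}
Consider a chain at stations $k+1,\ldots,k+b$. There is a smooth map $U(X,X')\in\Rr^b$, defined on a neighbourhood of the origin independent of $\sigma$ and $\eps$, such that the chain with controls $U(X,X')$ sends $X$ to $X'$. Moreover $U(0,0)=O(\eps^2)$, the derivative $DU$ is bounded, and $DU\cdot(\bar X_k,\bar X_{k+b})=o(1)$ at points of size $O(\eps)$.
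\end{lemma}

\begin{proof}
Set the first control equal to zero and relabel the other stations $1,\ldots,2m$. We claim that, for the linear maps \eqref{eq:DT}, the final state is an invertible function of $(u_1,\ldots,u_{2m})$.

Let $(a,\pi)\in\Rr^m\times\Rr^m$ be orthogonal to all the variations of the final state. Define $\pi_{2m}=\pi$ and $\pi_{j-1}=a+D_j\pi_j$. The coefficient of $u_j$ in $\ip aJ+\ip\pi w$, evaluated at the final state, is $\ip{\pi_j}{e_j}$. Hence $\pi_j\perp e_j$ and $D_j\pi_j=\delta\pi_j$. This gives
$$
\pi_j=s_ja+\delta^{2m-j}\pi,\qquad\text{with }1\leq s_j\leq2\text{ for }j<2m,\text{ and }s_{2m}=0 .
$$
For $j\leq m$ we get $|\ip a{e_j}|\leq\delta^m|\pi|$. For $j>m$ we get $\delta^{m-1}|\ip\pi{e_j}|\leq2|a|$. By Lemma~\ref{lem:loop}(2), $|a|\leq C\delta^m|\pi|$ and $|\pi|\leq C\delta^{1-m}|a|$, where $C$ depends only on the loop. For small $\delta>0$ it follows that $a=\pi=0$, proving the claim.

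The lemma now follows from the implicit function theorem, applied uniformly near the limit maps. The last assertion holds because the linear chain with zero controls sends $\bar X_k$ to $\bar X_{k+b}$.
\end{proof}

\subsection{Programs}
We use three kinds of curves of deviations, with parameter $|t|\leq2\eps$. First, define $Z$ by letting $Z(ct)$ be the image of $t\bar X_{n-5}$ under the last five main mirrors with zero controls. At these mirrors $D_XT_F=L_k+O(\eps)$ along the way, so
\begin{equation}\label{eq:Z}
Z(t)=t\bar X_0+O(\eps^2),\qquad Z'(t)=\bar X_0+O(\eps).
\end{equation}

Next, take a line of deviation $X$ arriving at station $k=k_i$. Evaluate $A_{F_k^+}-A_{F_k^-}$ at its intersection with the hyperplane of $F_k^+$, and divide by the norm of the gradient. Call the result $h_i(X)$. The ray hits the face $F_k^\pm$ when $\pm h_i>0$, and it hits their common ridge when $h_i=0$. Define $\hat h_i(X)$ in the same way for a line leaving station $k=\hat k_i$. This line comes from an interior point of the face $F_k^\pm$ when $\pm\hat h_i>0$. Both functions are $O(\eps^2)$ at the origin. By \eqref{eq:twins}, near the origin
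\begin{equation}\label{eq:Dh}
Dh_i(J,w)=\ip{\ell_i}{J+w}+o(1)|(J,w)|,\qquad D\hat h_i(J,w)=\ip{\hat\ell_i}J+o(1)|(J,w)|.
\end{equation}
Correct $t\bar X_{k_i-1}$ by a multiple of $(\ell_i,0)$, and $t\bar X_{\hat k_i}$ by a multiple of $(\hat\ell_i,0)$, to obtain smooth curves $E_i(t)$ and $\hat E_i(t)$ on which $h_i$ and $\hat h_i$ vanish respectively. They are $O(\eps^2)$ at $t=0$. Since $\ell_i\perp\bar J_{k_i}$ and $\hat\ell_i\perp\bar J_{\hat k_i}$,
$$
E_i'=\bar X_{k_i-1}+o(1),\qquad\hat E_i'=\bar X_{\hat k_i}+o(1).
$$
We also put $\hat E_0=Z$.

\begin{defn}
A \textit{program} consists of a number $0\leq\tau\leq\eps^2$ and functions $\rho,\alpha_1,\ldots,\alpha_d$ on $[-\eps,\eps]$, of class $C^r$ or $C^\infty$, with first derivatives bounded by $\eta$ and such that
$$
\rho(0)=0,\qquad|\alpha_i|\leq|\rho|/10\quad(i\leq m),\qquad|\alpha_d|\leq R|\rho| .
$$
\end{defn}

For each $|t|\leq\eps$, a program prescribes an initial and a final deviation for every chain. In the following table, $\rho$ and $\alpha_i$ are evaluated at $t$.
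$$
\begin{array}{l|l|l}
\text{chain}&\text{initial}&\text{final}\\ \hline
\text{before fork }i&\hat E_{i-1}(t)&E_i(t)+\alpha_i(\beta_i,0)\\
\text{fork }i\leq m,\text{ branch }\pm&E_i(t)+(\alpha_i\pm\rho)(\beta_i,0)&\hat E_i(t)\pm R\rho N_i\\
\text{fork }d,\text{ branch }+&E_d(t)+\alpha_d(\beta_d,0)&\hat E_d(t)+R\rho N_d\\
\text{fork }d,\text{ branch }-&E_d(t)+\alpha_d(\beta_d,0)&\hat E_d(t+\tau)-R\rho N_d\\
\text{after fork }d&\hat E_d(t)&t\bar X_{n-5}
\end{array}
$$
Lemma~\ref{lem:steer} joins each pair by a \textit{reference path}. We extend the last one through the five remaining main mirrors with zero controls, so that it ends at $Z(ct)$.

\begin{proposition}\label{prop:program}
For every program there is an admissible law, as smooth as the program, which is obeyed by all the reference paths with $|t|\leq\eps$. The angles $\theta$ of these paths at a main mirror $F$ fill an interval $I_F$, on which $g'=\gamma+o(1)$ and $|g-g_F|\leq2\eps$.
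\end{proposition}

\begin{proof}
Every entry of the table is $O(\eps^2)$ at $t=0$ and has derivative $\bar X_k+o(1)$, for the appropriate $k$. By Lemma~\ref{lem:steer}, the control $u_F(t)$ at a mirror $F$ satisfies $u_F(0)=O(\eps^2)$ and $u_F'=o(1)$. So the reference path has derivative $\bar X_k+o(1)$ at every station. Its angle $\theta_F(t)$ at a mirror $F$ of station $k$ satisfies
$$
\theta_F(0)=\theta_F+O(\eps^2),\qquad\theta_F'(t)=\ip{\bar w_{k-1}}{e_k}+o(1).
$$
The inner product is non-zero by Lemma~\ref{lem:loop}(1), and at most $1$ in absolute value. Thus $t\mapsto\theta_F(t)$ is a diffeomorphism from $[-\eps,\eps]$ onto an interval $I_F$ within $3\eps/2$ of $\theta_F$. These intervals are disjoint, since the numbers $\theta_F$ have distinct limits as $\eps\to0$. Define $g$ on $I_F$ by
$$
g(\theta_F(t))=g_F+\gamma(\theta_F(t)-\theta_F)+u_F(t).
$$
The stated estimates follow.

It remains to extend $g$. For $k\leq n-5$ the intervals lie in $(\theta_+,\Theta)$, and on them $|g(\theta)-\delta\theta|\leq3\eps$. For $k=n,n-1,\ldots,n-4$ they lie within $O(\eps)$ of $\psi_n<\cdots<\psi_{n-4}$, and on them $g$ is within $2\eps$ of $10\eps,20\eps,\ldots,50\eps$. On $I_{F_n}$ the path ends at $Z(ct)$, so \eqref{eq:Z} gives $g=10\eps-ct+O(\eps^2)>(10-c')\eps$. Therefore the values already assigned, together with the two levels in (A3), are in increasing order. The gaps between the intervals have lengths bounded below independently of $\eps$, and across $[\theta_-,\theta_+]$ the function has to rise only by $O(\delta)$. Hence $g$ has an odd extension of the same smoothness, linear near $0$ and with positive derivative, that satisfies (A1)--(A3) with room to spare.
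\end{proof}

\subsection{The return map}
By \eqref{eq:splitting} and \eqref{eq:Z}, we can use coordinates
$$
X=Z(t)+(\zeta,0)+\xi,\qquad|t|\leq\eps,\quad\zeta\in\Rr^m,\quad\xi\in\ker L,
$$
for lines leaving $F_n$. They are bi-Lipschitz, with constants depending only on the loop. Put $\tau_\omega=\tau$ if $\omega_d=-$, and $\tau_\omega=0$ otherwise.

\begin{proposition}\label{prop:return}
There is $C_0\geq1$, depending only on the loop, with the following property. Fix any $R\geq1$ and $\vartheta>0$, choose the later parameters in \eqref{eq:order} small enough, and take the law of a program. Suppose that
$$
|t|\leq c''\eps,\qquad a:=\norm\zeta+|\xi|+|\rho(t)|\leq\sqrt\eta\,\eps .
$$
Reflect the line $(t,\zeta,\xi)$ in the $n$ main mirrors of a word $\omega$. Then, on the way,
\begin{equation}\label{eq:sides}
\begin{gathered}
|h_i-\ip{\ell_i}\zeta-\alpha_i(t)|\leq C_0|\xi|+\vartheta a\quad(i\leq m),\\
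|h_d-\alpha_d(t)|\leq C_0a,\qquad|\hat h_i-\omega_iR\rho(t)|\leq C_0a\quad(i\leq d),
\end{gathered}
\end{equation}
and the final line $(t',\zeta',\xi')$ satisfies
\begin{equation}\label{eq:return}
|t'-c(t+\tau_\omega)|\leq\vartheta a,\qquad
\Big\|\zeta'-\zeta+\rho(t)\sum_{i\leq m}\omega_i\beta_i\Big\|\leq\vartheta a,\qquad|\xi'|\leq\vartheta a .
\end{equation}
\end{proposition}

\begin{proof}
In each chain let $\Delta$ be the difference between the line and the reference path of parameter $t$. After the last fork we use the parameter $t+\tau_\omega$ instead. Initially $\Delta=(\zeta,0)+\xi$.

As long as $|\Delta|$ is at most a constant times $Ra$, it is $o(1)\eps$. Since $c''<1$, the angles of incidence then lie in the intervals $I_F$, both for the line and for all lines between it and the reference. By Proposition~\ref{prop:program} and \eqref{eq:DT}, the reflection at station $k$ replaces $\Delta$ by $L_k\Delta+o(1)|\Delta|$.

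When we pass from one chain to the next, the line stays the same but the reference changes. According to the table, $\Delta$ gains $-\omega_i\rho\,(\beta_i,0)$ on entering a fork $i\leq m$, and it gains $\omega_iR\rho N_i$ on leaving any fork $i$. By \eqref{eq:N}, the next reflection reduces this last term to size $O(\delta)R|\rho|$.

The products of the $L_k$ over one lap are bounded and fix $\Rr^m\times\{0\}$. So the assumption on $|\Delta|$ holds throughout. Moreover, at each station $k$ where $h_i$ or $\hat h_i$ is evaluated, and at $k=n$,
$$
\Delta=\Big(\zeta-\rho\sum_j\omega_j\beta_j,\,0\Big)+L_k\cdots L_1\xi+(O(\delta)+o(1))\,Ra ,
$$
where the sum is over the forks $j\leq m$ already entered. Here $\Delta$ is taken with respect to the chain that is ending. Now \eqref{eq:sides} follows from \eqref{eq:Dh}, because $h_i$ and $\hat h_i$ vanish on $E_i$ and $\hat E_i$, the bases $(\ell_i)$ and $(\beta_i)$ are dual, and $\ip{\hat\ell_i}{\upsilon_i}=1$. Finally, the last reference path ends at $Z(c(t+\tau_\omega))$ and $L\xi=0$. This gives \eqref{eq:return}.
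\end{proof}

We now fix $C_1\geq2$ with $1-2/C_1>(\gamma')^n$, and put $R=10C_0C_1$. The \textit{trap} of a program is the set
$$
\Tscr=\Big\{(t,\zeta,\xi)\colon|t|\leq c''\eps,\ \ \rho(t)>0,\ \ \norm\zeta\leq2\rho(t),\ \ |\xi|\leq\frac{\rho(t)}{20C_0}\Big\}.
$$

\begin{corollary}\label{cor:trap}
The lap of a ray in $\Tscr$ is regular, and $|t'-c(t+\tau_\omega)|\leq4\vartheta\rho(t)$. If $|\alpha_d(t)|\geq R\rho(t)/2$, then $\omega_d$ is the sign of $\alpha_d(t)$. If $\rho(t')\geq\frac23\rho(t)$, then the lap ends in $\Tscr$.
\end{corollary}

\begin{proof}
Write $\rho=\rho(t)$. Then $a\leq4\rho\leq4\eta\eps$, so Proposition~\ref{prop:return} applies. At $k_i$ the ray takes the branch $\omega_i$ given by the sign of $h_i$. By \eqref{eq:sides}, $\omega_i\hat h_i\geq(R-4C_0)\rho>0$, so it hits the mirror of the same sign at $\hat k_i$. Since $|X|=O(\eps)$, the lap is regular by Proposition~\ref{prop:global}(2). The claims on $t'$ and $\omega_d$ follow directly from \eqref{eq:return} and \eqref{eq:sides}.

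For $i\leq m$ we have $|h_i-\ip{\ell_i}\zeta|\leq\rho/5$. Hence $-\rho/5\leq\omega_i\ip{\ell_i}\zeta\leq2\rho$, and so $|\ip{\ell_i}\zeta-\omega_i\rho|\leq6\rho/5$. By \eqref{eq:return}, $\norm{\zeta'}\leq(6/5+4\vartheta)\rho$ and $|\xi'|\leq4\vartheta\rho$, while $|t'|\leq c''\eps$. This proves the last claim.
\end{proof}

When $\tau=0$, the reference paths of parameter $t=0$ fit together. For every word they form a closed path, which starts at $Z(0)$ and runs through the ridges at the stations $k_i$ and $\hat k_i$. Let $\Gamma$ be the finite set of collisions of these paths, each recorded as a point and an outgoing velocity. Clearly $\Gamma\cap M^+=\emptyset$.

\begin{lemma}\label{lem:converge}
Let $\tau=0$. If all laps of an orbit are regular from some time on, then its $j$-th collision is at distance $O((\gamma')^j)$ from the point of $\Gamma$ associated with the same mirror.
\end{lemma}

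\begin{proof}
Compare the orbit with the sequence of closed paths that has the same words. Both are reflected in the same hyperplanes. By (A1) their velocities differ by $O((\gamma')^j)$. Let $J_j$ be the difference of the $j$-th collision points, projected orthogonally to the outgoing reference velocity. Then $J_{j+1}=B_j(J_j+O((\gamma')^j))$, where $B_j$ is the linear map of Lemma~\ref{lem:expansion} along the reference. By that lemma $\norm{B_j^{-1}}\leq1$, and long products of the $B_j^{-1}$ tend to zero. Since $J_j$ is bounded, solving backwards gives $|J_j|\leq\sum_{l\geq j}O((\gamma')^l)$.
\end{proof}

\section{Proof of the Main Statements}
\label{sec:proof}

All the laws below are admissible. Bounded escaping time and uniform hyperbolicity therefore follow from Proposition~\ref{prop:global}(3).

\begin{proof}[Proof of Theorem~\ref{th:none}]
Take the $C^\infty$ program
$$
\tau=0,\qquad\rho(t)=\eta t/R,\qquad\alpha_1=\cdots=\alpha_m=0,\qquad\alpha_d=R\rho .
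$$
In $\Tscr$ we have $t'\geq(c-4\vartheta)t\geq\frac23t$. By Corollary~\ref{cor:trap}, an orbit that enters $\Tscr$ makes only regular laps from then on.

By Proposition~\ref{prop:global} every orbit becomes centred. If it later makes an irregular lap, then \eqref{eq:reset} and \eqref{eq:Z} show that this lap ends with $t=c'\eps+O(\eps^2)$ and $\zeta,\xi=O(\eps^2)$. Here $\rho(t)$ is at least a constant times $\eps$, so the orbit is in $\Tscr$. In either case all laps are eventually regular, and by Lemma~\ref{lem:converge} the orbit converges exponentially to $\Gamma$.

Now replace the law $f$ by an odd polynomial $\tilde f$ with $\sup|\tilde f'-f'|\leq\kappa$, which agrees with $f$ at the finitely many angles of incidence of the closed paths. For small $\kappa$ it is admissible, and it has the same closed paths. On $I_F$ the rescaled laws differ by at most $\kappa|\theta-\theta_F(0)|$. Hence the lines in Proposition~\ref{prop:return} change by at most a constant times $\kappa(|t|+a)$, and $|t|\leq Ra/\eta$ for this program. If $\kappa$ is small enough, \eqref{eq:sides} and \eqref{eq:return} hold for $\tilde f$ with an additional error $\vartheta a$. This does not affect the proof of Corollary~\ref{cor:trap} beyond doubling $\vartheta$, so the argument above applies to $\tilde f$.

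An invariant probability measure would be carried by the recurrent points of $M^+$. These belong to $\Gamma\cap M^+=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:historic}]
Take $\tau=0$, $\alpha_1=\cdots=\alpha_m=0$ and
$$
\rho(t)=\eta_1\eps\,|t/\eps|^{r+1},\qquad\alpha_d(t)=R\rho(t)\phi(t),\qquad\phi(t)=\cos\log\log\frac{3\eps}{|t|},
$$
with $\alpha_d(0)=0$. The functions $t^l\phi^{(l)}(t)$ are bounded. So this is a $C^r$ program if $\eta_1$ is a small multiple of $\eta$, independent of $\eps$. In $\Tscr$ we have $\rho(t')\geq(c-4\vartheta)^{r+1}\rho(t)\geq\frac23\rho(t)$, and the points \eqref{eq:reset} belong to $\Tscr$. As in the previous proof, all laps of every orbit are eventually regular.

An orbit may have only regular laps and never enter $\Tscr$, so we examine an arbitrary orbit. Let $(t_j,\zeta_j,\xi_j)$ be its coordinates at the start of the $j$-th lap, and let $\rho_j=\rho(t_j)$ and $a_j=\norm{\zeta_j}+|\xi_j|+\rho_j$. By Lemma~\ref{lem:converge} these are $O((\gamma')^{nj})$. We consider only $j$ so large that Proposition~\ref{prop:return} applies from then on.

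We claim that $\norm{\zeta_j}\leq C_1(\rho_j+|\xi_j|)$. If this fails at $j$, then $a_j\leq2\norm{\zeta_j}$, and \eqref{eq:return} gives
$$
\norm{\zeta_{j+1}}\geq(1-2/C_1)\norm{\zeta_j},\qquad C_1(\rho_{j+1}+|\xi_{j+1}|)\leq(c+4C_1\vartheta)\norm{\zeta_j}.
$$
For the second inequality we used $\rho(ct)\leq c\rho(t)$ and $|\rho'|\leq1$. Since $c<(\gamma')^n<1-2/C_1$, the claim fails at $j+1$ too, and so at all later times. Then $\norm{\zeta_j}$ decays more slowly than $(\gamma')^{nj}$, a contradiction.

The claim implies $a_j\leq4C_1\max\{\rho_j,|\xi_j|\}$. With $\vartheta_1=4C_1\vartheta$ we obtain
\begin{equation}\label{eq:dichotomy}
|t_{j+1}-ct_j|,\ |\xi_{j+1}|\leq\vartheta_1\max\{\rho_j,|\xi_j|\}.
\end{equation}
There are two cases.

\smallskip\noindent\textit{Case 1: $\rho_j<|\xi_j|$ for all large $j$.} Then $a_j=O(\vartheta_1^j)$ and $|t_j|=O(\vartheta_1^{j/(r+1)})$. For small $\vartheta$, the $j$-th lap starts within $4^{-dj}$ of $Z(0)$ for all large $j$. We show that such orbits form a null set. Fix a beam, and a finite itinerary after which all laps are regular. There are at most $2^{dj}$ ways to continue it up to the $j$-th lap. Two points of the beam with the same itinerary move on parallel lines, whose distance never decreases by Lemma~\ref{lem:expansion}. So the points whose $j$-th lap starts within $4^{-dj}$ of $Z(0)$ are covered by $2^{dj}$ sets of diameter $O(4^{-dj})$. Their measure in the beam tends to zero. There are countably many initial itineraries, and we conclude by Fubini's theorem.

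\smallskip\noindent\textit{Case 2: $|\xi_j|\leq\rho_j$ for some large $j$.} Here $\rho_j>0$, for otherwise the ray would be $Z(0)$, which is not in $M^+$. By \eqref{eq:dichotomy}, $\rho_{j+1}\geq\rho_j/2\geq|\xi_{j+1}|$, so the inequality persists. It follows that $t_{j+1}/t_j\to c$, and therefore
$$
\log\log\frac{3\eps}{|t_j|}-\log j\ \longrightarrow\ \log\log\frac1c .
$$
Moreover $|h_d-\alpha_d(t_j)|\leq4C_0C_1\rho_j<R\rho_j/2$. Thus the $j$-th lap takes the branch $+$ of the last fork if $\phi(t_j)\geq\frac12$, and the branch $-$ if $\phi(t_j)\leq-\frac12$. Since $e^{2\pi/3}>8$, there are arbitrarily large $j$ such that all laps from $j$ to $8j$ take the branch $+$. The same is true of the branch $-$.

\smallskip
Choose a continuous function on $\partial P$ equal to $1$ near the base point of $\Gamma$ on $F^+_{k_d+1}$, and to $0$ near the other base points of $\Gamma$. In Case~2 its Birkhoff averages have upper limit at least $7/(8n)$ and lower limit at most $1/(8n)$. Case~2 holds almost everywhere.
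\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:infinite}]
We construct infinitely many disjoint invariant sets, and then an SRB measure on each.

\smallskip\noindent\textit{The program.} Take $\tau=\eps^2$. For every large integer $s$ put
$$
t_{s,j}=\frac{c^j\tau}{1-c^s},\qquad j=1,\ldots,s .
$$
Then $ct_{s,j}=t_{s,j+1}$ for $j<s$, and $c(t_{s,s}+\tau)=t_{s,1}$. Also $c^j\tau<t_{s,j}<c^{j-1}\tau$. So these points are distinct, and they accumulate only at $0$ and at the points $c^j\tau$. Choose smooth functions $0\leq\chi_{s,j}\leq1$, with pairwise disjoint supports in $(0,\tau)$, such that $\chi_{s,j}=1$ near $t_{s,j}$. Set
$$
\rho=\sum_{s,j}\rho_s\,\chi_{s,j},\qquad\alpha_i=\sum_{s,j}\alpha_{s,j,i}\,\rho_s\,\chi_{s,j}.
$$
Here $\alpha_{s,j,d}=R$ for $j<s$ and $\alpha_{s,s,d}=-R$. The numbers $\alpha_{s,j,i}\in[-\frac1{10},\frac1{10}]$, $i\leq m$, and $\rho_s>0$ are chosen below. If each $\rho_s$ is small enough, this is a $C^\infty$ program. The sets
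$$
\Tscr_s=\{(t,\zeta,\xi)\in\Tscr\colon|t-t_{s,j}|\leq\rho_s\text{ for some }j\}
$$
are then compact and pairwise disjoint. By Corollary~\ref{cor:trap} and $c+4\vartheta<1$, each of them is forward invariant under $\Phi^n$, and the branch taken at the last fork is determined by $j$.

On beams of $F_n$ we use the coordinate $J$. By Lemma~\ref{lem:expansion} there is $l$, independent of the program, such that $\Psi=\Phi^{nl}$ expands this coordinate on $\Tscr_s$ by at least $\Lambda=2(m+1)4^m$. We keep only the indices $s\geq l$.

\smallskip\noindent\textit{Bounded complexity.} Fix $s$, a starting index $j$, and $l$ words compatible with the last fork. Along these $l$ laps we meet $lm$ functions $h_i$ with $i\leq m$. Index them by $\iota$ and regard them as functions of $Y=(X-Z(t_{s,j}))/\rho_s\in\Rr^{2m}$. Since $s\geq l$, they correspond to distinct parameters $\alpha_\iota$ among the $\alpha_{s,j',i}$.

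Let $\rho_s\to0$. Near the angles of the reference paths with parameters $t_{s,j'}$ and $t_{s,s}+\tau$, the law converges in $C^\infty$ to that of the program with $\rho=\alpha_i=0$. Compare the line with these reference paths, as in the proof of Proposition~\ref{prop:return}. In the limit, $\Delta/\rho_s$ is transformed by fixed linear maps and by the jumps $-\omega_i(\beta_i,0)$ and $\omega_iRN_i$. None of these involves the parameters. Hence, uniformly for bounded $Y$,
$$
h_\iota/\rho_s\longrightarrow G_\iota(Y)+\kappa_\iota\alpha_\iota ,
$$
where $G_\iota$ is affine, $\kappa_\iota$ is close to $1$, and both are independent of the parameters.

An affine image of $\Rr^{2m}$ in $\Rr^{2m+1}$ is a null set. So we can choose the parameters in such a way that, for every $j$ and all words, no $2m+1$ of the limit functions have a common zero. We then take $\rho_s$ so small that the same holds for the functions $h_\iota$ on $\Tscr_s$. The choices for different $s$ do not interfere, because the supports are disjoint.

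Near a point of $\Tscr_s$, an itinerary can branch only at a function $h_\iota$ that vanishes at that point. The itineraries of $\Psi$ near the point thus form a binary tree with at most $2m$ branchings on each path. By compactness there is $\Delta_0>0$ such that every subset of $\Tscr_s$ of diameter at most $\Delta_0\sqrt m$ has at most $4^m$ itineraries.

\smallskip\noindent\textit{Growth of convex sets.} The remaining argument is the usual one \cite{Pesin,Chernov}, simplified by convexity. Let $W\subset\Tscr_s$ be a convex body in a beam. Write $|W|$ for its volume, $|\partial W|$ for its surface area, $\mathcal Z(W)=|\partial W|/|W|$, and $\mu_W$ for its normalized Lebesgue measure.

Cut $W$ by a cubic grid of mesh $\Delta_0$. The area of the sections of $W$ in a given direction is a unimodal function, bounded by $|\partial W|/2$. So the pieces have total surface area at most $(m+1)|\partial W|+2m|W|/\Delta_0$. Cut each piece further, according to the itinerary, into at most $4^m$ convex bodies. Surface area is monotone under inclusion of convex bodies, and an affine map that expands by at least $\Lambda$ divides $\mathcal Z$ by at least $\Lambda$. The resulting pieces $W'$ therefore satisfy
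$$
\sum_{W'}\frac{|W'|}{|W|}\,\mathcal Z(\Psi W')\leq\frac{4^m}\Lambda\Big((m+1)\mathcal Z(W)+\frac{2m}{\Delta_0}\Big)\leq\frac12\mathcal Z(W)+\frac1{\Delta_0}.
$$

Start from $W_0=\{Z(t_{s,1})+(\zeta,0)\colon\norm\zeta\leq\rho_s\}$ and iterate. We get $\Psi^j_*\mu_{W_0}=\int\mu_W\,d\Pi_j(W)$, where $\Pi_j$ is a probability measure on convex bodies in $\Tscr_s$ and $\sup_j\int\mathcal Z\,d\Pi_j<\infty$. The inradius of $W$ is at least $1/\mathcal Z(W)$, so the sublevel sets of $\mathcal Z$ are compact in the Hausdorff metric. The Ces\`aro averages of the $\Pi_j$ thus have a weak limit point $\Pi$, with $\int\mathcal Z\,d\Pi<\infty$. The measure $\mu_0=\int\mu_W\,d\Pi(W)$ is a limit of Ces\`aro averages of $\Psi^j_*\mu_{W_0}$. It is carried by $\Tscr_s$, and its conditional measures on beams are absolutely continuous.

\smallskip\noindent\textit{The SRB measures.} The set where $\Psi$ is not defined is closed, and its intersection with a beam lies in a bounded number of hyperplanes. A slab of width $2\kappa$ has $\mu_W$-measure at most $\kappa\mathcal Z(W)$. Hence the points at distance at most $\kappa$ from this set, within their beam, have $\mu_0$-measure $O(\kappa)$. In particular $\Psi$ is continuous $\mu_0$-almost everywhere, so $\mu_0$ is $\Psi$-invariant. By the Borel--Cantelli lemma, the $j$-th backward iterate of almost every point stays at distance at least a constant times $\Lambda^{-j/2}$ from this set. Backward iterates contract beams by $\Lambda^{-j}$, so almost every point has a local unstable manifold. Thus $\mu=\frac1{nl}\sum_{j<nl}\Phi^j_*\mu_0$ is an SRB measure.

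The ergodic component of almost every point is the limit of its backward empirical measures, and this limit is constant on local unstable manifolds. In each beam, countably many local unstable manifolds cover all the points that have one. So conditioning on the ergodic component splits the conditional measure of $\mu$ on a beam into at most countably many parts. These are still absolutely continuous, and almost every ergodic component of $\mu$ is an SRB measure. Such a component gives mass $1/n$ to $\Tscr_s$ and no mass to $\Tscr_{s'}$ for $s'\neq s$. Different values of $s$ therefore give different ergodic SRB measures.
\end{proof}

\section{Examples}
\label{sec:examples}

The diaphragm, the caps and the spheres serve only to control orbits outside the trap. If we give up this control, the table can have almost any shape.

\begin{corollary}\label{cor:dense}
Let $d\geq3$ and $r\geq2$. Every convex body in $\Rr^d$ is a Hausdorff limit of polytopes $P$ in general position with the following properties.
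\begin{enumerate}
\item For some polynomial $f\in\Fscr^\infty$, all infinite orbits starting in some non-empty open subset of $M$ converge to a finite set disjoint from $M^+$.
\item For some $f\in\Fscr^r$, the Birkhoff averages of a continuous function diverge along all infinite orbits starting in some non-empty open subset of $M$.
\item For some $f\in\Fscr^\infty$, the map $\Phi_{f,P}$ has infinitely many ergodic SRB measures.
\end{enumerate}
\end{corollary}

\begin{proof}
After a similarity, the body $Q$ has a diameter with endpoints $(0,\pm\frac12)$, and so it lies in the slab $|z|\leq\frac12$. Take a polytope $Q'$ close to $Q$ that contains $Q$ in its interior. Intersect $Q'$ with the half-spaces of the main mirrors, and perturb the result very slightly into general position. As $\eps\to0$ these polytopes converge to $Q'\cap\{|z|\leq\frac12\}$, which lies between $Q$ and $Q'$.

The hyperplanes of $Q'$ stay away from the diameter. Hence the main mirrors form the walls near the stations, and Propositions~\ref{prop:program} and~\ref{prop:return}, Corollary~\ref{cor:trap} and Lemma~\ref{lem:converge} hold as before. Use the three programs of section~\ref{sec:proof}. In (1) and (2) the open set is the interior of $\Tscr$, and for (2) every orbit in $\Tscr$ falls under Case~2. The proof of Theorem~\ref{th:infinite} involves only orbits in $\Tscr$, and it gives (3).
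\end{proof}

\end{document}
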